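\documentclass[reqno,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\des}{des}

\begin{document}
\title{Prime juggling patterns with any number of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A periodic juggling pattern is prime if no state is repeated within a
  period. By removing one ball, we show for every
  $b\ge2$ that the number of prime patterns with $b$ balls and period
  $n$ is asymptotic to $\gamma_b\,b^n$, and we refine this count by
  descents. We also prove that $\log\log\gamma_b\sim\pi^2b/6$, and we
  determine, for large $b$, the period at which a random pattern stops
  being prime.
\end{abstract}

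\maketitle
\thispagestyle{empty}

\section{Introduction}
Periodic juggling patterns have been counted in many ways. The basic
result, due to Buhler, Eisenbud, Graham and Wright \cite{begw}, is that
there are $(b+1)^n-b^n$ juggling sequences of length $n$ with $b$
balls. Ehrenborg and Readdy \cite{er} explained this formula by
encoding the throws with $b+1$ kinds of cards. A juggling sequence is
also a closed walk in the \emph{state graph}, whose vertices record
when the balls now in the air will land; see Polster \cite{polster}.
Every closed walk decomposes into cycles, and the patterns that
correspond to cycles are called \emph{prime}.

Prime patterns have proved much harder to count. Chung and Graham
\cite{cg} enumerated the \emph{primitive} sequences, in which one
specified state may not be repeated, and left open the case in which no
state may be repeated. Write $P(n,b)$ for the number of prime patterns
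with $b$ balls and period $n$, counted up to rotation. Banaian, Butler,
Cox, Davis, Landgraf and Ponce \cite{prime} found a formula for
$P(n,2)$ in terms of partitions into distinct parts, and deduced that
\begin{equation*}
  P(n,2)\sim(1.3296\ldots)\,2^n .
\end{equation*}
They also showed that $P(n,b)\ge b^{n-1}$. A better lower bound, and
results on several variants of two-ball juggling, appear in
\cite{variations}. To our knowledge, even the exponential growth rate
of $P(n,b)$, which lies between $b$ and $b+1$, has not been determined
for any $b\ge3$.

We solve the asymptotic problem for all $b\ge 2$. There are constants
$\gamma_b>0$ and $\theta_b<1$ such that
\begin{equation}\label{intro_1}
  P(n,b)=\gamma_b\,b^n\bigl(1+O(\theta_b^{\,n})\bigr),
\end{equation}
and we express $\gamma_b$ as a convergent series of nonnegative terms.

Our results are related to the work of Chung, Claesson, Dukes and Graham
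\cite{ccdg} on permutations whose drops have size at most $k$. They
observed that a pass of bubble sort takes one ball out of a juggling
sequence. They also obtained the descent polynomial $B_{n,k}(y)$ of
these permutations by using roots of unity to select every $(k+1)$st
coefficient from a power of $1+u+\dots+u^k$ times a fixed polynomial.
Much as in the first idea, we split a state into a state with $b-1$ balls
and a clock. In a typical prime pattern the clock runs undisturbed for
all but a bounded part of the period, and meanwhile the other $b-1$
balls move freely. The second idea evaluates the contribution of this
free part, even when descents are recorded. Thus, if $P_{n,b}(y)$ is
the descent polynomial of the prime patterns, we obtain for every $u>0$
\begin{equation*}
  P_{n,b}(u^b)\sim\gamma_b(u)\,(1+u+\dots+u^{b-1})^n ,
\end{equation*}
which is the order of growth of $B_{n,b-1}(u^b)$.

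For large $b$ the formula \eqref{intro_1} takes effect very late. We
show that
\begin{equation*}
  P(n,b)\sim\frac{(b+1)^n}{n}\,
  \exp\Biggl(-\frac{n^2}{2\binom{2b+1}{b}}\Biggr)
\end{equation*}
when $b\to\infty$, $n\ge b^3$ and the exponent stays bounded. So random
patterns stop being prime when $n$ has order $2^bb^{-1/4}$. However,
$P(n,b)^{1/n}$ falls from $b+1$ to $b$ only when $\log n$ passes
$\pi^2b/6$, and
\begin{equation*}
  \log\log\gamma_b=\frac{\pi^2}{6}\,b+O(b^{2/3}).
\end{equation*}

All of these results are asymptotic, and we have no exact formula like
that of \cite{prime} when $b\ge3$. Is there one for three balls? What
is the best value of $\theta_b$ in \eqref{intro_1}?

\section{Juggling states, cards and bubble sort}
Let $b\ge2$, and write $[i,j]$ for the set of integers from $i$ to $j$.
A \emph{state} is a set $A=\{a_1<\dots<a_b\}$ of positive integers. Its
\emph{height} is $a_b$, and we put $a_0=0$. The state graph has an edge
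$A\to A'$ whenever
\begin{equation*}
  \{a-1: a\in A,\ a>1\}\subseteq A'.
\end{equation*}
If $1\notin A$ the two sides are equal, and the edge has \emph{throw}
$0$ and \emph{letter} $0$. Otherwise $A'$ has one extra element $a'_c$,
and the edge has throw $a'_c$ and letter $c$. The letters are the cards
of \cite{er}. For each $c\in[0,b]$ exactly one edge with letter $c$
enters $A'$. It starts at the state $A=F_c(A')$ given by
\begin{equation}\label{back}
  a_i=
  \begin{cases}
    a'_{i-1}+1&\text{if }1\le i\le c,\\
    a'_i+1&\text{if }c<i\le b.
  \end{cases}
\end{equation}

In a walk, $A_t=\{a_1(t)<\dots<a_b(t)\}$ is the state at time $t$, and
$h_t$ is its height. The edge $A_t\to A_{t+1}$ has throw $\tau_t$ and
letter $c_t$, and this throw lands at time $t+\tau_t$. Closed walks and
their words of letters are extended periodically to all $t\in\ZZ$. A
closed walk of length $n$, or its word, is \emph{prime} if
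$A_1,\dots,A_n$ are distinct. A \emph{prime pattern} is a class of $n$
prime closed walks under rotation.

There is a \emph{descent} at $t$ if $t+\tau_t>t+1+\tau_{t+1}$. We let
$\des$ count the descents in one period, and define
\begin{equation*}
  P_{n,b}(y)=\sum y^{\des},
\end{equation*}
summed over the prime patterns of period $n$. So $P(n,b)=P_{n,b}(1)$.

To \emph{read from $i$ at time $t$}, set a counter to $i$ and scan
$c_t,c_{t+1},\dots$. Lower the counter by one whenever the letter
scanned is at least its current value, and stop when it reaches $0$.
Part (ii) of the next lemma is the encoding of \cite{er}.

\begin{lemma}\label{cards}
  $\mathrm{(i)}$ In any infinite walk, reading from $i$ at time $t$
  stops after exactly $a_i(t)$ letters.\\
  $\mathrm{(ii)}$ Taking letters is a bijection from closed walks of
  length $n$ to words in $[0,b]^n$ that contain $b$.\\
  $\mathrm{(iii)}$ There is a descent at $t$ if and only if
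  $c_t>c_{t+1}$.
\end{lemma}

\begin{proof}
  Part (i) follows by iterating \eqref{back}. It shows that the word of
  a closed walk contains $b$ and determines the walk. Conversely, in a
  periodic word containing $b$ every reading stops. If two counters
  have different positive values and the larger is lowered, then so is
  the smaller. Hence the lengths of the readings increase strictly with
  $i$. They satisfy \eqref{back}, and this proves (ii).

  If $c_t=0$ then neither condition in (iii) holds. Otherwise
  $\tau_t=a_{c_t}(t+1)$. By \eqref{back}, $\tau_t-1$ equals
  $a_{c_t}(t+2)$ if $c_t>c_{t+1}$, and equals $a_{c_t-1}(t+2)$ if not.
  Now compare with $\tau_{t+1}=a_{c_{t+1}}(t+2)$.
\end{proof}

The number $b-c_t$ counts the throws made before time $t$ that land
after the throw made at time $t$. These numbers therefore form an
inversion table of the landing times. A pass of bubble sort lowers each
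positive entry of an inversion table by one
\cite[Section~5.2.2]{knuth}. On letters, the passage from $b$ balls to
$b-1$ balls described in \cite{ccdg} is thus the map
$c\mapsto\bar c=\min(c,b-1)$. On states it is
$A\mapsto\bar A=A\setminus\{a_b\}$, by the following immediate
consequence of \eqref{back}.

\begin{lemma}\label{bubble}
  $\mathrm{(i)}$ The states $\bar A_t$ form a walk with $b-1$ balls
  whose letters are $\bar c_t$.\\
  $\mathrm{(ii)}$ If $c_t<b$ then $h_t=h_{t+1}+1$. If $c_t=b$ then
  $A_t=\{1\}\cup(\bar A_{t+1}+1)$.\\
  $\mathrm{(iii)}$ We have $a_i(t)\le a_i(t+1)+1$ for all $i$ and $t$.
\end{lemma}

So the height is a clock that counts down until the letter $b$ disturbs
it. In particular, a word with a single $b$ is prime, which gives the
bound $P(n,b)\ge b^{n-1}$ of \cite{prime}.

\begin{example}
  The throws $5,3,1$ pass through the states $\{1,2,3\}$, $\{1,2,5\}$,
  $\{1,3,4\}$. This prime pattern has the word $321$ and two descents.
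  Bubble sort gives the word $221$, with states $\{1,2\}$, $\{1,2\}$,
  $\{1,3\}$, which is not prime.
\end{example}

Finally we need the root of unity formula of \cite{ccdg} in a form
suited to words. Put $\rho(u)=1+u+\dots+u^{b-1}$ and let $\omega$ be a
primitive $b$th root of unity.

\begin{lemma}\label{section}
  Let $u>0$ and $y=u^b$. Sum $y^{|\{t<L\,:\,v_t>v_{t+1}\}|}$ over the
  words $v\in[0,b-1]^L$ with $v_1=c$ and $v_L=c'$. The result is
  \begin{equation*}
    \frac{u^{c-c'}}{b}\sum_{i=0}^{b-1}\omega^{i(c-c')}\rho(\omega^iu)^{L-1}
    =\frac{u^{c-c'}}{b}\,\rho(u)^{L-1}\bigl(1+O(\theta_0^{L})\bigr),
  \end{equation*}
  where $\theta_0\in(0,1)$ and the implied constant depend only on $b$
  and $u$.
\end{lemma}

\begin{proof}
  Let $d_t\in[0,b-1]$ be the residue of $v_{t+1}-v_t$ modulo $b$. If
  $v$ has $r$ descents then $\sum_t d_t=c'-c+br$, and every sequence
  $(d_t)$ whose sum is congruent to $c'-c$ arises from exactly one $v$.
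  So we must keep the terms of $\rho(u)^{L-1}$ whose exponents are
  congruent to $c'-c$, and multiply by $u^{c-c'}$. This gives the left
  side. The estimate follows from $|\rho(\omega^iu)|<\rho(u)$ for
  $0<i<b$.
\end{proof}

\section{The polynomials $P_{n,b}(y)$}
In this section $b\ge2$ and $u>0$ are fixed, and implied constants may
depend on them. We write $y=u^b$ and $\rho=\rho(u)$, and we call
$y^{\des}$ the \emph{weight} of a word or pattern.

Let $X$ be the set of finite words on $[0,b]$ that begin and end with
$b$, including the one-letter word. For $x\in X$ consider the following
experiment. Read a state $B$ with $b-1$ balls from an infinite word of
independent uniform letters in $[0,b-1]$. Start at $\{1\}\cup(B+1)$,
which accounts for the last letter of $x$, and apply $F_c$ for the
other letters $c$ of $x$ from right to left. Then go on applying $F_c$
forever, with new independent uniform letters $c\in[0,b-1]$. Let $p(x)$
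be the probability that no state is repeated.

\begin{theorem}\label{main}
  There are $\gamma_b(u)>0$ and $\theta<1$ such that
  \begin{equation*}
    P_{n,b}(u^b)=\gamma_b(u)\,(1+u+\dots+u^{b-1})^n\bigl(1+O(\theta^n)\bigr).
  \end{equation*}
  In particular \eqref{intro_1} holds, with
  \begin{equation}\label{series}
    \gamma_b=\gamma_b(1)=\sum_{x\in X}p(x)\,b^{-|x|}.
  \end{equation}
\end{theorem}

We first show that the letters $b$ of a prime word are usually confined
to a short stretch. We then illustrate \eqref{series} with two balls,
and after that we complete the proof.

\subsection{Confining the letter $b$}
A \emph{run} is the possibly empty stretch between two cyclically
consecutive letters $b$. A prime word is \emph{normal} if it has the
form $xv$, where $x\in X$ and $v$ is a longest run. Every prime pattern
has at least one normal word.

For a normal word let $m=|x|$, and let $1=t_1<\dots<t_j=m$ be the
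positions of $b$, extended by $t_{i+j}=t_i+n$. Put $o_i=h_{t_i}$ and
$S=o_1+\dots+o_j$. Let $R_i$ be the run between $t_{i-1}$ and $t_i$. By
Lemma~\ref{bubble}, its heights from right to left are
\begin{equation}\label{heights}
  o_i+1,\ o_i+2,\ \dots,\ o_i+|R_i| .
\end{equation}
We call the list of all $t_i$ and $o_i$ the \emph{profile} of the word.
Given $n$ and a profile, a \emph{trap} is a set of at most $2b$
positions modulo $n$, all lying in runs, such that no normal word with
this profile has the letter $b-1$ at all of them.

\begin{lemma}\label{traps}
  The profile of any normal word has at least $(m+S)/(5b^2)-2j$
  pairwise disjoint traps.
\end{lemma}

\begin{proof}
  Suppose first that $S\ge m/4$. Let $I_i=[t_i+1,t_i+o_i-2]$. Reading
  from $b$ at time $t_i$ lowers the counter at once, and leaves it
  positive throughout $I_i$. Hence $I_i$ holds at most $b-2$ letters
  that are at least $b-1$. So any $b-1$ positions of
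  $Z_i=I_i\cap R_{i+1}$ form a trap.

  It also follows that $I_i$ meets no runs other than
  $R_{i+1},\dots,R_{i+b-1}$. Since $t+h_t$ is nondecreasing, we have
  $I_i\cap R_{i+k+1}\subseteq Z_{i+k}$ for $k\ge0$. Therefore
  \begin{equation*}
    o_i\le b+|Z_i|+\dots+|Z_{i+b-2}| .
  \end{equation*}
  Summing over a period gives $|Z_1|+\dots+|Z_j|\ge S/b-j$. Each $Z_i$
  contains at least $|Z_i|/b-1$ disjoint traps. This yields at least
  $S/b^2-2j$ traps, which suffices because $5S\ge m+S$.

  Now suppose that $S<m/4$. List the $j$ runs by decreasing length, and
  pair the first with the second, the third with the fourth, and so on.
  The runs other than the first have total length $m-j$. So the second
  members of the pairs have total length at least $(m-j)/2$.

  Consider a pair $R_i,R_k$ with $|R_i|\ge|R_k|$. By \eqref{heights},
  the heights common to both form an interval of at least
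  $|R_k|-o_i-o_k$ integers. Any $b-1$ consecutive common heights, with
  largest value $h$, pick out $b-1$ consecutive positions in each run.
  If all these positions held the letter $b-1$, then by
  Lemma~\ref{cards}(i) both stretches would begin in the state
  $\{1,\dots,b-1,h\}$. The $2b-2$ positions therefore form a trap.
  Adding over the pairs, the number of disjoint traps is at least
  \begin{equation*}
    \frac{(m-j)/2-S}{b}-\frac j2\ \ge\ \frac{m}{4b}-j\ \ge\ \frac{m+S}{5b}-j .
    \qedhere
  \end{equation*}
\end{proof}

Let $N_n(m,j,s)$ be the total weight of the normal words of length $n$
that have the given values of $m$ and $j$ and satisfy $S\ge s$.

\begin{proposition}\label{tail}
  There are $K\ge1$ and $\kappa>0$, depending only on $b$ and $u$, such
  that for all $n,m,j\ge1$ and $s\ge0$,
  \begin{equation*}
    N_n(m,j,s)\le K^je^{-\kappa(m+s)}\rho^n .
  \end{equation*}
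  For $u=1$ we may take $\kappa=1/(10\,b^{2b+2})$ and $K=2/\kappa^2$.
\end{proposition}

\begin{proof}
  Fix a profile, and consider all ways of filling its runs with letters
  from $[0,b-1]$. By Lemma~\ref{section} their total weight is at most
  $K_0^j\rho^n$ for some $K_0\ge1$, and $K_0=1$ will do when $u=1$.

  Choose a filling with probability proportional to its weight. Let
  $Y=\max(y,1/y)$. Changing the letters of a trap alters the weight by
  a factor of at most $Y^{4b}$. So, given all letters outside a trap,
  the probability that the trap holds only the letter $b-1$ is at least
  $q=(bY^2)^{-2b}$. Given $r$ disjoint traps, the probability that this
  happens to none of them is then at most $e^{-qr}$. Put
  $\kappa=q/(10b^2)$, and note that $e^{2q}\le2$. By Lemma~\ref{traps},
  the normal words with our profile have total weight at most
  \begin{equation*}
    (2K_0)^je^{-2\kappa(m+S)}\rho^n .
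  \end{equation*}
  There are at most $m^j/j!\le\kappa^{-j}e^{\kappa m}$ choices for the
  $t_i$. The sum of $e^{-2\kappa S}$ over positive integers
  $o_1,\dots,o_j$ with $S\ge s$ is at most $e^{-\kappa s}\kappa^{-j}$.
  The result follows with $K=2K_0/\kappa^2$.
\end{proof}

\begin{corollary}\label{short}
  We have $P_{n,b}(y)=O(\rho^n)$. The normal words of length $n$ with
  $m>s$ or $h_m>s$ have total weight $O(e^{-\kappa s/2}\rho^n)$,
  uniformly in $n$ and $s$.
\end{corollary}

\begin{proof}
  Every letter $b$ lowers a positive counter, so
  $o_i\le t_{i+b-1}-t_i+1$. Hence the $o_i$ with $1\le i\le j-b+1$ have
  sum at most $bm$, and at most $bm/T$ of them exceed any given $T$.
  They are the heights of distinct states, so at most $T^b$ of them are
  at most $T$. With $T=m^{1/(b+1)}$ we get
  \begin{equation*}
    j\le b+(b+1)\,m^{b/(b+1)} .
  \end{equation*}
  Thus the sum of $K^je^{-\kappa m}$ over the possible values of $j$ is
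  $O(e^{-\kappa m/2})$. Both claims now follow from
  Proposition~\ref{tail}, since $S\ge h_m$.
\end{proof}

\subsection{Evaluating the first terms for two balls}
Let $b=2$ and $u=1$. In the experiment defining $p(x)$, we have
$B=\{g\}$ with probability $2^{-g}$. Each letter $2$ starts a
\emph{climb} at a state $\{1,h\}$. Each further letter $0$ or $1$
raises the height by one, and the letter $1$ also resets the smaller
element to $1$. Counting the start as a reset, two climbs share a state
exactly when they have a reset at a common height.

The word $x=2$ contributes $1/2$ to \eqref{series}. If $x$ has two
letters $2$, then the pair $(g,x)$ is equivalent to the set $R$ of
reset heights of the first climb, together with the starting height
$h\ge2$ of the second. Here $R$ is any finite nonempty set of integers
greater than $1$, and $g+|x|=r+h-1$, where $r=\max R$. The second climb
meets the first if $h\in R$, and otherwise misses it with probability
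$2^{-|R\cap(h,\infty)|}$. These words therefore contribute
\begin{equation*}
  \sum_{2\le r<h}2^{1-r-h}\,2^{r-2}
  +\sum_{2\le h<r}2^{1-r-h}\,2^{h-3}\Bigl(\frac32\Bigr)^{r-h-1}
  =\frac14+\frac14 .
\end{equation*}
The remaining $0.3296\ldots$ in the constant of \cite{prime} comes from
words with at least three letters $2$.

\subsection{Deriving the asymptotic formula for $P_{n,b}$}

\begin{proof}[Proof of Theorem \ref{main}]
  For $n\ge4s$, let $Q_n(s)$ be the total weight of the prime words
  $xv$ of length $n$ such that $x\in X$, $m=|x|\le s$, $v$ has no
  letter $b$, and $h_m\le s$. In such a word $v$ is the unique longest
  run, so different words give different patterns. By
  Corollary~\ref{short},
  \begin{equation}\label{approx}
    P_{n,b}(y)=Q_n(s)+O(e^{-\kappa s/2}\rho^n).
  \end{equation}

  We claim that whether $xv$ is counted by $Q_n(s)$ depends only on
  $x$, the first $s$ letters of $v$ and the last $2s$ letters of $v$,
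  and not on $n$. Since $h_m=a_{b-1}(m+1)+1$, the first $s$ letters
  decide whether $h_m\le s$. If so, they determine $\bar A_{m+1}$, and
  hence $A_m$ by Lemma~\ref{bubble}. Then $x$ determines
  $A_1,\dots,A_m$, and these states have heights at most $2s$. The
  states $A_n,A_{n-1},\dots,A_{m+1}$ have the distinct heights
  $h_1+1,h_1+2,\dots$. So only the first $2s$ states in this list can
  take part in a repetition, and they are determined by $A_1$ and the
  last $2s$ letters of $v$. This proves the claim.

  The middle of $v$ is thus unrestricted, and we can sum over it by
  Lemma~\ref{section}. All terms are positive, and each has relative
  error $O(\theta_0^{n-4s})$. Hence
  \begin{equation}\label{free}
    Q_n(s)=g_s\,\rho^n\bigl(1+O(\theta_0^{n-4s})\bigr),
  \end{equation}
  where $g_s$ does not depend on $n$ and the implied constant does not
  depend on $s$. The $g_s$ are bounded, because
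  $Q_n(s)\le P_{n,b}(y)=O(\rho^n)$.

  Apply \eqref{approx} and \eqref{free} to $n$ and to any $n'\ge n$,
  both times with $s=\lfloor n/8\rfloor$. For some $\theta<1$ this
  gives
  \begin{equation*}
    P_{n,b}(y)\rho^{-n}-P_{n',b}(y)\rho^{-n'}=O(\theta^n).
  \end{equation*}
  So $P_{n,b}(y)\rho^{-n}$ converges exponentially fast to a limit
  $\gamma_b(u)$, and $g_s\to\gamma_b(u)$. The limit is positive by
  Lemma~\ref{section}, since all words with a single $b$ are prime.

  When $u=1$, the claim shows that $g_s=\sum_{|x|\le s}p_s(x)b^{-|x|}$.
  Here $p_s(x)$ is the probability that the experiment repeats no state
  and starts at height at most $s$. Monotone convergence gives
  \eqref{series}.
\end{proof}

\section{The size of $P(n,b)$ for large $b$}
From now on $u=1$, $b$ is sufficiently large, and implied constants do
not depend on $b$. Put $\zeta=\pi^2/6$.

\begin{theorem}\label{large}
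  As $b\to\infty$, we have $\log\log\gamma_b=\zeta b+O(b^{2/3})$ and,
  uniformly in $n$,
  \begin{equation*}
    P(n,b)^{1/n}=
    \begin{cases}
      b+1-o(1)&\text{if }\ 2b^2\le n\le\exp(\zeta b-2b^{2/3}),\\
      b+o(1)&\text{if }\ n\ge\exp(\zeta b+3b^{2/3}).
    \end{cases}
  \end{equation*}
\end{theorem}

The constant $\zeta$ is the entropy per ball of a random state. Let
$\nu$ be the law of the state read from an infinite word of independent
uniform letters in $[0,b]$. For related models of random juggling, run
forwards and backwards in time, see \cite{warrington,knutson}.

\begin{lemma}\label{law}
  Under $\nu$, the state is distributed as the set of positions where
  $1,\dots,b$ first occur in a sequence of independent uniform elements
  of $[0,b]$. Moreover, for an absolute constant $c>0$,
  \begin{equation*}
    \nu\bigl\{A:|\log\nu(A)+\zeta b|>b^{2/3}\bigr\}\le e^{-cb^{1/3}} .
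  \end{equation*}
\end{lemma}

\begin{proof}
  Putting a new element in front of such a sequence applies one of the
  maps in \eqref{back} to the set of first occurrences. The letter is
  $0$ if the new element is $0$, and is otherwise the rank of its old
  first occurrence. This letter is uniform and independent of the old
  sequence. So the successive tails of the sequence give a walk with
  independent uniform letters, and Lemma~\ref{cards}(i) proves the
  first claim.

  The gaps $a_i-a_{i-1}$ are therefore independent and geometric, with
  success probabilities $p_i=(b+1-i)/(b+1)$. Thus
  \begin{equation*}
    -\log\nu(A)=\sum_{i=1}^b(Y_i-\log p_i),\qquad
    Y_i=-(a_i-a_{i-1}-1)\log(1-p_i).
  \end{equation*}
  The mean is $\sum_if(p_i)$, where
  $f(p)=-\log p-\frac{1-p}{p}\log(1-p)$. The function $f$ is positive
  and decreasing on $(0,1)$, with integral $\zeta$. So the mean is
  $\zeta b+O(\log b)$. Since $Y_i\ge0$ and $\Pr(Y_i\ge z)\le e^{-z}$,
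  we have $\log\EE\,e^{\lambda(Y_i-\EE Y_i)}=O(\lambda^2)$ for
  $|\lambda|\le1/2$. Now apply Markov's inequality, taking $|\lambda|$
  to be a small multiple of $b^{-1/3}$.
\end{proof}

\subsection{The upper bound}
Put $M=\exp(\zeta b+b^{2/3})$ and $\ell=b^4$. Call a state $A$
\emph{common} if $\nu(A)\ge1/M$. Call it \emph{popular} if
$a_{b-1}\le\ell$ and its $b-2$ smallest elements are those of some
common state. There are at most $M\ell$ popular states of each height.
A word is \emph{sparse} if its length $L$ lies between $\ell/2$ and
$\ell$, and it occurs as $c_1\dots c_L$ in a closed walk in which none
of $A_2,\dots,A_L$ is popular.

\begin{lemma}\label{sparse}
  There are at most $b^Le^{-\ell/(3b)}$ sparse words of length $L$.
\end{lemma}

\begin{proof}
  Let $W=\lceil b^{5/4}\rceil$. Call a word of length $W$ \emph{good}
  if the readings from $1,\dots,b-2$ at its start all stop within it,
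  and give the $b-2$ smallest elements of a common state. In the model
  of Lemma~\ref{law}, $a_{b-2}>W$ means that at least three of
  $1,\dots,b$ are absent from the first $W$ places. So the proportion
  of words that are not good is at most
  \begin{equation*}
    b^3e^{-3W/(b+1)}+e^{-cb^{1/3}}\le e^{-5W/(2b)}
    \le\Bigl(\frac{b-1}{b+1}\Bigr)^W .
  \end{equation*}

  Delete the first letter of a sparse word, and write the rest as
  $z'z''$, where $z''$ is the longest suffix with at most $b-2$ letters
  from $\{b-1,b\}$. At every position of $z'$ we have
  $a_{b-1}\le\ell$. Hence no $W$ consecutive letters of $z'$ form a
  good word. Cutting $z'$ into blocks of length $W$ and a remainder
  shows that, for a given length, there are at most
  $(b-1)^{|z'|}e^{3W/b}$ choices for $z'$. There are at most
  $(b-1)^{|z''|}(\ell+1)^{b}$ choices for $z''$. Allowing for the first
  letter and the length of $z'$, the number of sparse words is at most
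  \begin{equation*}
    (b-1)^Le^{O(b\log b)}\le b^Le^{-\ell/(2b)+O(b\log b)}\le b^Le^{-\ell/(3b)} .
    \qedhere
  \end{equation*}
\end{proof}

\begin{proposition}\label{upper}
  For all $n$, we have
  $P(n,b)\le b^n\exp\bigl(e^{\zeta b+2b^{2/3}}\bigr)$.
\end{proposition}

\begin{proof}
  For $n<\ell$ the bound $(b+1)^n$ suffices, so let $n\ge\ell$. Cut a
  normal word, read cyclically, just before each time at which the
  state is popular. If there is no such time, make one cut anywhere.
  Call the resulting segments \emph{short} if their length is less than
  $\ell$, and \emph{long} otherwise.

  Suppose that a short segment $[t',t''-1]$ has the letter $b$ at $t$.
  By Lemma~\ref{bubble},
  \begin{equation*}
    h_{t'}\le t-t'+1+a_{b-1}(t+1)\le t''-t'+a_{b-1}(t'')\le2\ell .
  \end{equation*}
  There are at most $2\ell^2M$ popular states of height at most
  $2\ell$, and none is repeated. So the short segments hold at most
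  $J=2\ell^3M$ letters $b$.

  Cut each long segment into pieces of lengths between $\ell/2$ and
  $\ell$. These pieces are sparse. If $r$ of them contain $b$, then
  $r\ge(j-J)/\ell$. To describe the word, we give the positions of $b$
  in short segments. For each of the $r$ pieces we give the position of
  its first $b$, its two ends and its letters. Finally we give the
  remaining letters, which lie in $[0,b-1]$. All letters $b$ lie in
  $[1,m]$, so Lemma~\ref{sparse} yields
  \begin{equation*}
    N_n(m,j,0)\le b^n\sum_{k\le J}\binom mk
    \sum_{r\ge(j-J)/\ell}\binom mr\bigl(\ell^2e^{-\ell/(3b)}\bigr)^r .
  \end{equation*}
  Let $\xi=e^{-b^2}$. The first sum is at most $\xi^{-J}(1+\xi)^m$.
  Since $\ell^2e^{-\ell/(3b)}\le\xi e^{-\ell/(4b)}$, the second is at
  most $e^{-(j-J)/(4b)}(1+\xi)^m$. Therefore
  \begin{equation}\label{second}
    N_n(m,j,0)\le b^n\exp\bigl(2b^2J+2\xi m-j/(4b)\bigr).
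  \end{equation}

  Proposition~\ref{tail} also gives
  $N_n(m,j,0)\le b^nK^je^{-\kappa m}$, where $\log K$ and
  $\log(1/\kappa)$ are $O(b\log b)$. Take the geometric mean of this
  bound and \eqref{second}, with weights $b^{-3}$ and $1-b^{-3}$. We
  obtain
  \begin{equation*}
    N_n(m,j,0)\le b^n\exp\Bigl(2b^2J-\frac{\kappa m}{2b^3}-\frac{j}{8b}\Bigr).
  \end{equation*}
  Summing over $m$ and $j$ gives
  $P(n,b)\le b^n\exp(2b^2J+O(b\log b))$, which implies the claim.
\end{proof}

\subsection{The lower bound}
Put $D=b^2$ and let $n\ge2D$. Choose a word uniformly from $[0,b]^n$,
and extend it periodically. The \emph{window} of $t$ is $[t,t+D-1]$
modulo $n$. We say that $t$ is \emph{settled} if reading from $b$ at
time $t$ stops within the window. In that case the window determines
$A_t$. By Lemma~\ref{law},
\begin{equation}\label{unsettled}
  \Pr(t\text{ is not settled})\le b\,e^{-D/(b+1)}\le b\,e^{1-b}.
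\end{equation}

\begin{lemma}\label{equal}
  Let $s\not\equiv t\pmod n$ and $\alpha>0$. The probability that $s$
  and $t$ are settled, $A_s=A_t$ and $\nu(A_t)\le\alpha$ is at most
  $\alpha$.
\end{lemma}

\begin{proof}
  We may assume that $s<t\le s+n/2$. Condition on $c_s,\dots,c_{t-1}$,
  which lie outside the window of $t$. If $A_s=A_t$, these are the
  letters of a closed walk. By Lemma~\ref{cards}(ii) there is at most
  one candidate $A$ for $A_t$, and the window of $t$ produces it with
  probability at most $\nu(A)$.
\end{proof}

Let $P'(n,b)$ count the prime patterns all of whose states have height
at most $D$.

\begin{proposition}\label{lower}
  Let $\varepsilon=\exp(-b^{1/4})$. If
  $2D\le n\le\exp(\zeta b-2b^{2/3})$, then
  \begin{equation*}
    P'(n,b)\ge\frac{(b+1)^n}{n}\,e^{-6\varepsilon n}.
  \end{equation*}
\end{proposition}

\begin{proof}
  We use the Lov\'asz local lemma \cite[Lemma~5.1.1]{as} in the
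  following form. Let finitely many events $E$ be determined by
  independent variables, and call two events adjacent if they share a
  variable. Suppose that numbers $\lambda_E\in[0,1)$ satisfy
  $\Pr(E)\le\lambda_E\prod_{E'}(1-\lambda_{E'})$, the product being
  over the events adjacent to $E$. Then the probability that no event
  occurs is at least $\prod_E(1-\lambda_E)$.

  Let $\alpha=\exp(-\zeta b+b^{2/3})$, so that
  $\alpha\le\varepsilon/n$. Let $E_t$ be the event that $t$ is not
  settled, or is settled with $\nu(A_t)>\alpha$. Let $E_{s,t}$ be the
  event that neither $E_s$ nor $E_t$ occurs and $A_s=A_t$. By
  \eqref{unsettled} and Lemmas~\ref{law} and~\ref{equal}, these events
  have probabilities at most $\varepsilon$ and $\varepsilon/n$. Assign
  them the numbers $2\varepsilon$ and $2\varepsilon/n$.

  Each event involves at most $2D$ letters. Each letter is involved in
  at most $D$ events of the first kind and $Dn$ of the second. So the
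  numbers assigned to the neighbours of an event add up to at most
  $8D^2\varepsilon\le1/2$, and the local lemma applies. All the numbers
  together add up to at most $3\varepsilon n$. Hence with probability
  at least $e^{-6\varepsilon n}$ no event occurs, and then the word is
  prime with all heights at most $D$.
\end{proof}

Bubble sort lets us extend these patterns to all longer periods.

\begin{lemma}\label{extend}
  If $n\ge k+D$, then $P(n,b)\ge P'(k,b)\,b^{\,n-k-D}$.
\end{lemma}

\begin{proof}
  Rotate each pattern counted by $P'(k,b)$ so that $A_1$ has the
  greatest height. Then $c_k=b$, since otherwise $h_k=h_1+1$. For
  $v\in[0,b-1]^{n-k-D}$ form the word
  \begin{equation*}
    c_1\dots c_k\ \bar c_1\dots\bar c_D\ v .
  \end{equation*}
  Since $h_1\le D$, Lemmas~\ref{cards} and~\ref{bubble} show that the
  $b-1$ smallest elements of its state at time $k+1$ form $\bar A_1$.
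  Its states at times $k,k-1,\dots,1$ are therefore the original ones.
  Its states at times $n,n-1,\dots,k+1$ have heights
  $h_1+1,\dots,h_1+n-k$. So the word is prime. Its unique highest state
  occurs at time $k+1$, so the word can be recovered from its pattern.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
  The first case follows from Proposition~\ref{lower} and
  $P(n,b)\le(b+1)^n$. The second follows from Proposition~\ref{upper}
  and $P(n,b)\ge b^{n-1}$. Proposition~\ref{upper} also gives
  $\log\log\gamma_b\le\zeta b+2b^{2/3}$. Finally, let
  $k=\lfloor\exp(\zeta b-2b^{2/3})\rfloor$. By Lemma~\ref{extend} and
  Proposition~\ref{lower},
  \begin{equation*}
    \gamma_b\ge\frac{(1+1/b)^k\,e^{-6\varepsilon k}}{k\,b^{D}}\ge e^{k/(2b)} .
  \end{equation*}
  Hence $\log\log\gamma_b\ge\zeta b-3b^{2/3}$.
\end{proof}

\subsection{A birthday formula}
The first repeated states appear much earlier than the transition in
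Theorem~\ref{large}. Cycles in de Bruijn graphs show a similar birthday
effect \cite{maurer}.

\begin{theorem}\label{birthday}
  Let $b\to\infty$ with $n\ge b^3$ and $n^2/\binom{2b+1}{b}$ bounded.
  Then
  \begin{equation*}
    P(n,b)\sim\frac{(b+1)^n}{n}\,
    \exp\Biggl(-\frac{n^2}{2\binom{2b+1}{b}}\Biggr).
  \end{equation*}
\end{theorem}

\begin{proof}
  Since the gaps of a random state are independent and geometric,
  \begin{equation*}
    \sigma:=\sum_A\nu(A)^2=\prod_{i=1}^b\frac{p_i}{2-p_i}=\binom{2b+1}{b}^{-1},
    \qquad
    \alpha:=\max_A\nu(A)=\frac{b!}{(b+1)^b}.
  \end{equation*}
  We have $n=O(2^b)$ and $\sigma\le\alpha=O(\sqrt b\,e^{-b})$, so
  $Dn\alpha\to0$.

  Let $T_k(A,B)$ be the probability that $k$ independent uniformly
  chosen maps $F_c$ take $A$ to $B$, and put
  $\mu_k=\max_{A,B}T_k(A,B)$. Conditioning on the first map shows that
  $\mu_k$ is nonincreasing. The two ends of a walk of length $k$
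  determine the set of landing times of its $k$ throws, so
  $\mu_k\le k!/(b+1)^k$. Using $\mu_k\le\mu_5$ for $k\ge5$, we find
  \begin{equation}\label{mu}
    \sum_{k=1}^Dk\mu_k=O(1/b).
  \end{equation}

  Choose a word uniformly from $[0,b]^n$. By \eqref{unsettled} and
  Lemma~\ref{equal}, with probability $1-o(1)$ every time is settled
  and no two times at cyclic distance less than $3D$ have the same
  state. For each pair $e=\{s,t\}$ at cyclic distance at least $3D$,
  let $I_e$ indicate that both times are settled and $A_s=A_t$. Then
  \begin{equation*}
    \sigma-\alpha b\,e^{1-b}\le\EE I_e\le\sigma ,
  \end{equation*}
  and hence $\lambda=\sum_e\EE I_e=n^2\sigma/2+o(1)$.

  Write $e\sim e'$ if a window of $e$ meets a window of $e'$. Each
  $I_e$ is independent of the family of all $I_{e'}$ with
  $e'\not\sim e$. In this situation the Chen--Stein bound
  \cite[Theorem~1]{agg} states that
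  \begin{equation*}
    \Bigl|\Pr\Bigl(\sum_eI_e=0\Bigr)-\exp(-\lambda)\Bigr|
    \le\sum_{e\sim e'}\EE I_e\,\EE I_{e'}
    +\sum_{e\sim e',\ e\ne e'}\EE(I_eI_{e'}),
  \end{equation*}
  with sums over ordered pairs. There are $O(Dn^3)$ pairs $e\sim e'$,
  so the first sum is $O(Dn\sigma)=o(1)$. If a window of $e'$ misses
  both windows of $e$, then $\EE(I_eI_{e'})\le\sigma\alpha$. Such terms
  contribute $O(Dn\alpha)=o(1)$ to the second sum.

  In the remaining terms $e=\{s,t\}$ and $e'=\{s',t'\}$, where
  $k=|s-s'|$ and $k'=|t-t'|$ are less than $D$ and not both zero. The
  windows of $s,s'$ are disjoint from those of $t,t'$. If
  $(s-s')(t-t')\ge0$, then
  \begin{equation*}
    \EE(I_eI_{e'})\le\sum_{A,B}\nu(A)^2\,T_k(A,B)\,T_{k'}(A,B)
    \le\sigma\mu_{\max(k,k')} .
  \end{equation*}
  Otherwise, using $2\nu(A)\nu(B)\le\nu(A)^2+\nu(B)^2$,
  \begin{equation*}
    \EE(I_eI_{e'})\le\sum_{A,B}\nu(A)\nu(B)\,T_k(A,B)\,T_{k'}(B,A)
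    \le\sigma\mu_{k+k'}\le\sigma\mu_{\max(k,k')} .
  \end{equation*}
  For each $e$ there are at most $8r$ choices of $e'$ with
  $\max(k,k')=r$. By \eqref{mu}, these terms contribute
  $O(n^2\sigma/b)=o(1)$.

  So the word is prime with probability $\exp(-n^2\sigma/2)+o(1)$. The
  theorem follows, because $n^2\sigma$ is bounded and each prime
  pattern has $n$ words.
\end{proof}

\end{document}
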